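# Iterative substructuring and waveform relaxation for positive definite nonsymmetric interface problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet–Neumann, Neumann–Neumann, BDDC, and FETI-DP methods for problems that are positive definite but not symmetric. Existing convergence results need a small skew-symmetric part, small subdomains, or a geometry in which variables separate. We remove these conditions. The preconditioner is viewed as a solve in a space whose weak continuity is imposed by a coarse mortar space. If the underlying form takes values in a sector of half-angle $\phi<\pi/2$, we show that the spectrum of the preconditioned interface operator lies in the region $|z|-|z-1|\ge\cos 2\phi$, and we bound the resolvent. As a result, GMRES reaches accuracy $\varepsilon$ in $O(\kappa^\gamma\log(\kappa/\varepsilon))$ iterations, where $\gamma=\pi/(2\pi-4\phi)$ and $\kappa$ is controlled by the condition number bound of the symmetric theory. The relaxed iteration converges if $\phi\le\pi/4$. The region, the exponent, and the threshold are sharp. An operator in time brings parabolic equations with symmetric, time-independent coefficients to the angle $\pi/4$. This proves convergence of the unmodified Dirichlet–Neumann and Neumann–Neumann waveform relaxation methods for bounded measurable coefficients on Lipschitz subdomains without cross points. With cross points, we obtain polylogarithmic bounds for the BDDC version that are uniform in the number of subdomains, the time step, and the time window. The GMRES bound also covers time-dependent coefficients and the Biot system.

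## 1. Introduction

This paper concerns the convergence of non-overlapping domain decomposition methods whose interface operator is not symmetric. Such operators arise from convection, from nonsymmetric conductivity tensors, and from multiphysics couplings. They also arise whenever an evolution problem is decomposed in space and solved over a whole time window, which is known as waveform relaxation. The standard preconditioners solve local Neumann problems for the given operator and average the results on the interface. They include the Dirichlet–Neumann and Neumann–Neumann methods [23, 27], balancing domain decomposition by constraints (BDDC) [5], and its dual, FETI-DP [8]. For symmetric problems the theory is well established: the eigenvalues of the preconditioned operator lie in $[1,\kappa]$, where $\kappa$ is the squared energy norm of the averaging operator [21].

For nonsymmetric problems much less is known. The usual argument shows that the preconditioned operator is itself positive definite and then applies the GMRES bound of Eisenstat, Elman, and Schultz [6]. This requires the skew-symmetric part to be a perturbation. It must be small in the Dirichlet–Neumann theory of [23], and of lower order, with sufficiently small subdomains, in the Schwarz theory of Cai and Widlund [4] and the BDDC theory of Tu and Li [28]. Antonietti and Ayuso [1] observed that the required positivity fails for Schwarz preconditioners of nonsymmetric discontinuous Galerkin methods, although GMRES converges well. One can avoid the difficulty by building the preconditioner from the symmetric part [26], but that is a different method.

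In waveform relaxation the time derivative is a skew-symmetric term of principal order. Gander, Kwok, and Mandal [10, 11] analyzed the Dirichlet–Neumann and Neumann–Neumann methods by explicit transforms, for constant coefficients on intervals and strips. Neumann–Neumann preconditioning was used for heterogeneous diffusion in [13]. Engström and Hansen [7] treated Lipschitz subdomains and proved convergence of the Robin–Robin method and of modified Dirichlet–Neumann methods, in which the Neumann step is changed. To our knowledge, two questions have remained open.

1. Does GMRES with these preconditioners converge for every coercive problem, at a rate controlled by the symmetric theory?
2. Do the unmodified waveform relaxation methods converge for general subdomains and variable coefficients?

A motivating example is the multiscale mortar method of Jayadharan and Yotov [15] for the Biot system, which builds on [2, 14]. Our setting resembles it in two ways. First, we work in a space with weak continuity imposed by a coarse mortar space. Here a solve in that space is the preconditioner; for another recent mortar preconditioner see [25]. Second, we apply an operator in time to the equations so that the interface problem becomes positive definite, although it stays nonsymmetric. In [15] that operator is a time derivative, which we adopt for the Biot system in Section 6.3, and their interface problem is solved by GMRES without a preconditioner. We show that this kind of positivity is all that substructuring methods need, and we choose the operator in time to make the sector narrow.

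We answer both questions affirmatively. The central result, Theorem 4.2, replaces the classical lower bound $1$ for the spectrum by a hyperbola. It rests on a Cauchy–Schwarz inequality for sectorial forms. From it we derive convergence of the relaxed iteration for $\phi\le\pi/4$ (Theorem 5.1) and of GMRES for all $\phi<\pi/2$ (Theorem 5.3), with an analogue for additive Schwarz methods. We show that these results are sharp and that no field-of-values argument can prove the GMRES bound. Theorems 6.1–6.3 apply them to elliptic, parabolic, and poroelastic problems.

Several tools are borrowed. Quotients of two quadratic forms make up the numerical range of a pencil [20], and it is known that angles add in a product of sectorial matrices; see [29]. Our use of Faber polynomials follows [3], and our power bound is the standard consequence of a Kreiss condition [19]. Testing parabolic equations with a Hilbert transform goes back to Kaplan [16] and was used for domain decomposition in [7].

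Section 2 defines the methods. Section 3 contains the inequalities for sectorial forms and the averaging bounds. The preconditioned operator is analyzed in Section 4 and the iterations in Section 5. Section 6 treats the model problems, and Section 7 summarizes the results and their limits.

## 2. Formulation of the method

We first describe the model problems, then their reduction to the interface and the iterations.

### 2.1 Mathematical formulation of the model problems

All spaces are complex, forms are antilinear in the second argument, and $a[v]:=a(v,v)$. The antidual of $X$ is $X'$. A bounded form $a$ on a Hilbert space $X$ is called **$\phi$-sectorial**, $0\le\phi<\pi/2$, if
$$\|v\|_a:=(\operatorname{Re}a[v])^{1/2}\ \text{ is an equivalent norm on } X,\qquad |\arg a[v]|\le\phi\quad\forall v\ne0 .$$
Every bounded coercive form is $\phi$-sectorial for some $\phi$.

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain. We consider
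$$-\operatorname{div}(A\nabla u)=f,\tag{2.1}$$
$$c_p(x)\,\partial_tu-\operatorname{div}(A(x,t)\nabla u)=f,\tag{2.2}$$
$$-\operatorname{div}(\mathbb C\epsilon(u)-\alpha pI)=f,\qquad \partial_t(c_0p+\alpha\operatorname{div}u)-\operatorname{div}(K\nabla p)=f_p .\tag{2.3}$$
The boundary conditions are homogeneous Dirichlet. The last two problems are posed on $(0,t_f)$ with zero initial data. The matrix $A$ need not be symmetric.

### 2.2 Weakly continuous formulation

Let $\Omega$ be split into non-overlapping Lipschitz subdomains $\Omega_1,\dots,\Omega_N$ with interfaces $\Gamma_{ij}$. We use local spaces $V_i$, a finite-dimensional mortar space $\Lambda_H$ of functionals on the interface, coefficient scales $\rho_i>0$, and interface weights $\chi_i\ge0$ with $\sum_i\chi_i=1$. There are two settings.

**(A) Continuous in space.** $V_i$ consists of the $H^1(\Omega_i)$ functions that vanish on $\partial\Omega$. There are no cross points: distinct interfaces have disjoint closures, and $V_i$ and $V_j$ have the same traces on $\Gamma_{ij}$. We take $\Lambda_H=\{0\}$ and $\rho_i=1$, and the weights are constant on each $\Gamma_{ij}$.

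**(B) Finite elements.** The subdomains are the elements of a conforming, shape regular, quasi-uniform simplicial mesh of size $H$. It is refined to a mesh of the same kind of size $h$. The space $V_i$ consists of the continuous piecewise linear functions that vanish on $\partial\Omega$. The space $\Lambda_H$ is spanned by the values at subdomain vertices and the averages over subdomain edges and, if $d=3$, faces. The $\rho_i$ are arbitrary, and $\chi_i(x)=\rho_i/\sum_{j:\,x\in\partial\Omega_j}\rho_j$ at each interface node $x$.

The weakly continuous space is
$$\widetilde V=\Big\{v\in\prod_iV_i:\ \mu(v_i)=\mu(v_j)\ \text{ for all }\mu\in\Lambda_H\text{ supported on }\partial\Omega_i\cap\partial\Omega_j\Big\}.$$
It contains the space $V$ of functions with matching traces and the space $V^0$ of functions with zero traces. Let $a=\sum_ia_i$ be the sum of the subdomain forms. The problem is to find $u\in V$ with $a(u,v)=f(v)$ for all $v\in V$. For evolution problems, all of these are spaces of functions of time, specified in Section 6.

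**Assumption 1.** The form $a$ is $\phi$-sectorial on $\widetilde V$ for some $\phi<\pi/2$.

### 2.3 Reduction to an interface problem

Let $\widetilde W$ and $W$ be the trace spaces of $\widetilde V$ and $V$. For $w\in\widetilde W$, let $u^*(w)\in\widetilde V$ have trace $w$ and satisfy $a(u^*(w),v)=0$ for all $v\in V^0$. Define
$$s(w,y)=a(u^*(w),\tilde y),\qquad w,y\in\widetilde W,$$
where $\tilde y$ is any extension of $y$. Let $S:W\to W'$ be the operator of $s$ on $W$. After the source is eliminated by subdomain Dirichlet solves, the trace $\lambda$ of $u$ satisfies $S\lambda=f_\Gamma$.

The averaging operator $Ew=\sum_i\chi_iw_i$, applied at the nodes in setting (B), is a bounded projection of $\widetilde W$ onto $W$. For a residual $r\in W'$, the preconditioner is
$$Br=Ew,\qquad\text{where } w\in\widetilde W\ \text{ solves }\ s(w,y)=r(Ey)\quad\forall y\in\widetilde W .\tag{2.4}$$
In setting (A) this is the Neumann–Neumann preconditioner. For $N=2$, $\chi_1=0$, $\chi_2=1$ it is the Dirichlet–Neumann preconditioner. In setting (B) it is BDDC. We put
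$$T=BS,\qquad \kappa=\sup_{0\ne w\in\widetilde W}\frac{\|Ew\|_s^2}{\|w\|_s^2}\ge1 .$$
We study GMRES for $T\lambda=Bf_\Gamma$ and the relaxed iteration
$$\lambda^{k+1}=\lambda^k+\theta B(f_\Gamma-S\lambda^k).\tag{2.5}$$

The next lemma shows that an operator applied to the equations can serve the analysis without changing the algorithm.

**Lemma 2.1.** Let $U$ be an isomorphism of $\widetilde V$ that maps $V$ and $V^0$ onto themselves and whose action on traces commutes with $E$. Replacing $a(u,v)$ and $f(v)$ by $a(u,Uv)$ and $f(Uv)$ changes neither $T$ nor the iterates (2.5).

*Proof.* The map $u^*$ is unchanged, so $s(w,y)$ becomes $s(w,Uy)$ and a residual $r$ becomes $r(U\cdot)$. Problem (2.4) becomes $s(w,Uy)=r(UEy)=r(EUy)$ for all $y$, which has the same solution. ∎

## 3. Sectorial forms and averaging bounds

This section provides the two ingredients of the analysis: an inequality for sectorial forms and bounds on $\kappa$.

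### 3.1 A Cauchy–Schwarz inequality for sectorial forms

In the inner product of $\|\cdot\|_s$, a $\phi$-sectorial form $s$ is represented by $I+iG$, where $G$ is self-adjoint and $\|G\|\le\tan\phi$. Hence
$$\|w\|_s^2\le|s[w]|,\qquad |s(w,y)|\le\sec\phi\,\|w\|_s\|y\|_s .\tag{3.1}$$
Since $(I+iG)^{-1}=(I-iG)(I+G^2)^{-1}$, the inverse form $s^{-1}$ on the antidual is also $\phi$-sectorial. With $\|\cdot\|_{s,*}$ the dual norm,
$$\cos^2\phi\,\|r\|_{s,*}^2\le\operatorname{Re}s^{-1}[r]\le\|r\|_{s,*}^2 .\tag{3.2}$$

Define
$$F(z)=|z|-|z-1|,\qquad \mathcal H_\phi=\{z\in\mathbb C:F(z)\ge\cos2\phi\}.$$
Thus $\mathcal H_0=[1,\infty)$ and $\mathcal H_{\pi/4}=\{\operatorname{Re}z\ge1/2\}$. For $z=\cosh^2(\xi+i\eta)$ we have
$$|z|-|z-1|=\cos2\eta,\qquad |z|+|z-1|=\cosh2\xi .\tag{3.3}$$

**Lemma 3.1.** Let $s$ be $\phi$-sectorial, $w\ne0$, and $s(w,x-w)=0$. Then $s[x]/s[w]\in\mathcal H_\phi$.

*Proof.* The triangle inequality gives
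$$F(tz)\ge F(z)\quad(t\ge1),\qquad F(1+t(z-1))\ge F(z)\quad(0\le t\le1).\tag{3.4}$$
If $x$ is a multiple of $w$, then $x=w$ and the quotient is $1$. Otherwise, diagonalize the Hermitian and skew-Hermitian parts of $s$ simultaneously on the span of $x$ and $w$. In suitable coordinates,
$$s(w,x)=e^{i\alpha_1}w_1\bar x_1+e^{i\alpha_2}w_2\bar x_2,\qquad|\alpha_j|\le\phi .$$
Put $\delta=\alpha_1-\alpha_2$ and
$$m_j=|x_jw_j|,\qquad n_1=e^{i\delta/2}|x_1w_2|,\qquad n_2=e^{-i\delta/2}|x_2w_1| .$$
Then $n_1n_2=m_1m_2$ and
$$s[x]\,\overline{s[w]}=m_1^2+m_2^2+n_1^2+n_2^2=(m_1+m_2)^2+(n_1-n_2)^2 .$$
By hypothesis, $0<|s[w]|=|s(w,x)|\le m_1+m_2$. Therefore $s[x]/s[w]=tz_0$ with $t\ge1$ and
$$z_0=1+\frac{(n_1-n_2)^2}{(m_1+m_2)^2}.$$

Suppose $m_1m_2>0$ and set $z_1=(n_1+n_2)^2/(4m_1m_2)$. Then $z_1-1=(n_1-n_2)^2/(4m_1m_2)$, so
$$F(z_1)=\frac{|n_1+n_2|^2-|n_1-n_2|^2}{4m_1m_2}=\cos\delta\ge\cos2\phi .$$
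Moreover, $z_0=1+t'(z_1-1)$ with $t'=4m_1m_2/(m_1+m_2)^2\le1$. By (3.4), $F(z_0)\ge\cos2\phi$. This inequality did not use $s(w,x-w)=0$, so it extends to $m_1m_2=0$ by continuity in the coordinates. The first part of (3.4) completes the proof. ∎

For $\phi=0$ the lemma says that an orthogonal projection does not increase the norm.

### 3.2 Bounds on the averaging operator

The constant $\kappa$ can be estimated in any norm that is equivalent to the Hermitian part of $a$.

**Lemma 3.2.** Let Assumption 1 hold, and let $c_1\|v\|^2\le\operatorname{Re}a[v]\le c_2\|v\|^2$ on $\widetilde V$. Put $|w|=\inf\{\|v\|:v\text{ has trace }w\}$, and suppose that $|Ew|^2\le\kappa_0|w|^2$ on $\widetilde W$. Then $s$ is $\phi$-sectorial on $\widetilde W$ and $\kappa\le(c_2/c_1)\sec^2\phi\;\kappa_0$.

*Proof.* We have $s[w]=a[u^*(w)]$. For every extension $v$ of $w$, (3.1) gives
$$\|u^*(w)\|_a^2\le|a(u^*(w),v)|\le\sec\phi\,\|u^*(w)\|_a\|v\|_a .$$
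Hence $c_1|w|^2\le\|w\|_s^2\le c_2\sec^2\phi\,|w|^2$, which implies both claims. ∎

For evolution problems we need a bound that is uniform in a mass term. For $\tau\ge0$ let
$$\|v\|_{i,\tau}^2=\|\nabla v\|_{\Omega_i}^2+\tau\|v\|_{\Omega_i}^2,\qquad |w|_\tau^2=\sum_i\rho_i|w_i|_{i,\tau}^2,$$
where $|w_i|_{i,\tau}$ is the minimum of $\|v\|_{i,\tau}$ over the $v\in V_i$ with trace $w_i$. We use the classical estimate [22, 17], [27, Section 6.4]: in setting (B),
$$|w-Ew|_0^2\le C(1+\log(H/h))^2|w|_0^2\qquad\forall w\in\widetilde W,\tag{3.5}$$
with $C$ depending only on the shape regularity and quasi-uniformity constants.

**Lemma 3.3.** The bound $|Ew|_\tau^2\le\kappa_*|w|_\tau^2$ holds on $\widetilde W$ in the following cases.

- In setting (A), for all $\tau\ge\tau_0>0$, with $\kappa_*$ depending only on $\tau_0$, the subdomains, and the weights.
- In setting (B), for all $\tau\ge0$, with $\kappa_*=C(1+\log(H/h))^2$ and $C$ independent of $N$, $\rho_i$, and $\tau$.

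*Proof.* In setting (A) put $h=0$ and $H=1$. Let $\delta=\min\{H,\max\{h,\tau^{-1/2}\}\}$. We claim that, uniformly in $\tau$,
$$|w|_{i,\tau}^2\simeq|w|_{i,0}^2+\tau\delta\|w\|_{\partial\Omega_i}^2 .\tag{3.6}$$

**Lower bound.** Every extension $v$ satisfies the trace inequality
$$\delta\|w\|_{\partial\Omega_i}^2\le C(\|v\|_{\Omega_i}^2+\delta^2\|\nabla v\|_{\Omega_i}^2).$$
If $\tau\le h^{-2}$, then $\tau\delta^2\le1$. Otherwise $\delta=h$, and the inverse inequality applies. In both cases $\tau\delta\|w\|_{\partial\Omega_i}^2\le C\|v\|_{i,\tau}^2$.

**Upper bound.** Let $v_0$ be the minimal extension for $\tau=0$. On the boundary strip $D_t\subset\Omega_i$ of width $t\le CH$,
$$\|v_0\|_{D_t}^2\le C(t\|w\|_{\partial\Omega_i}^2+t^2\|\nabla v_0\|_{\Omega_i}^2).\tag{3.7}$$
If $\tau\le H^{-2}$, take $v=v_0$ and use (3.7) with $D_t=\Omega_i$.

If $H^{-2}<\tau\le h^{-2}$, multiply $v_0$ by a cutoff that equals $1$ on $\partial\Omega_i$, is supported in $D_\delta$, and has gradient at most $C/\delta$. In setting (B), take the nodal interpolant of the product. Since $\tau=\delta^{-2}$, the resulting extension satisfies
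$$\|v\|_{i,\tau}^2\le C(\|\nabla v_0\|_{\Omega_i}^2+\tau\|v_0\|_{D_{2\delta}}^2),$$
and (3.7) applies.

If $\tau>h^{-2}$, extension by zero nodal values gives $\|v\|_{i,\tau}^2\le C\tau h\|w\|_{\partial\Omega_i}^2$. This proves (3.6).

**Bound on $E$.** In setting (B), Jensen's inequality gives $\sum_i\rho_i|Ew(x)|^2\le\sum_i\rho_i|w_i(x)|^2$ at each node $x$, with sums over the subdomains containing $x$. So $E$ is uniformly bounded for $\sum_i\rho_i\|w_i\|_{\partial\Omega_i}^2$, and (3.5)–(3.6) give the result.

In setting (A), $E$ is bounded in $L^2$ and maps $\widetilde W$ into itself. By the closed graph theorem it is bounded for $|\cdot|_1$. For $\tau\ge\tau_0$, (3.6) shows that $|w|_\tau^2\simeq|w|_1^2+\tau^{1/2}\sum_i\|w_i\|_{\partial\Omega_i}^2$, and the result follows. ∎

## 4. Spectral analysis of the preconditioned interface operator

We now locate the spectrum of $T$ and bound its resolvent. Sections 4 and 5 use only that $s$ is $\phi$-sectorial on a Hilbert space $\widetilde W$ and that $E$ is a bounded projection onto $W$.

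**Lemma 4.1.** Let $b$ be $\phi$-sectorial and $s$ bounded on a Hilbert space, and define $T$ by $b(Tx,y)=s(x,y)$. If a closed set $\mathcal K$ contains all quotients $s[x]/b[x]$, $x\neq 0$, then
$$\|(T-z)^{-1}\|_b\le\frac{\sec\phi}{\operatorname{dist}(z,\mathcal K)}\qquad\forall z\notin\mathcal K .\tag{4.1}$$

*Proof.* By (3.1), $|s[x]-zb[x]|\ge\operatorname{dist}(z,\mathcal K)\|x\|_b^2$. By the Lax–Milgram lemma, $s-zb$ is invertible. The equation $(T-z)x=y$ means $(s-zb)(x,\cdot)=b(y,\cdot)$. Testing with $x$ and using (3.1) gives (4.1). ∎

Write $\mathcal K(\phi,M)=\{z\in\mathcal H_\phi:|z|\le M\}$.

**Theorem 4.2.** Under Assumption 1, $B$ is invertible. The form $b(x,y)=(B^{-1}x)(y)$ is $\phi$-sectorial on $W$, and
$$\kappa^{-1}\|x\|_s^2\le\|x\|_b^2\le\sec^2\phi\,\|x\|_s^2 .\tag{4.2}$$
The spectrum of $T$ lies in $\mathcal K=\mathcal K(\phi,\kappa\sec\phi)$, and (4.1) holds with this set.

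*Proof.* Let $x\in W$. By the Lax–Milgram lemma on $\ker E$, there is a unique $w\in x+\ker E$ with $s(w,y)=0$ for all $y\in\ker E$. Define $b(x,y)=s(w,y)$ for $y\in W$. For $y\in\widetilde W$ we have $s(w,y)=s(w,Ey)=b(x,Ey)$. Comparison with (2.4) shows that $B$ maps $b(x,\cdot)$ to $Ew=x$.

Since $x-w\in\ker E$, we have $s(w,x-w)=0$, and so $b[x]=s(w,x)=s[w]$. Therefore $|\arg b[x]|\le\phi$ and $\|x\|_b=\|w\|_s$. The inequalities
$$\|x\|_s^2=\|Ew\|_s^2\le\kappa\|w\|_s^2,\qquad \|w\|_s^2\le|s(w,x)|\le\sec\phi\,\|w\|_s\|x\|_s$$
give (4.2). Hence $b$ is $\phi$-sectorial, and $B$ is the inverse of its operator.

Lemma 3.1 gives $s[x]/b[x]=s[x]/s[w]\in\mathcal H_\phi$. By (3.1) and (4.2), $|s[x]|\le\kappa\sec\phi\,|b[x]|$. The conclusion follows from Lemma 4.1. ∎

For $\phi=0$ this is the classical enclosure $[1,\kappa]$.

**Remark 4.1.** FETI-DP fits the same framework. Take the space $\widetilde W'$, the form $s^{-1}$, the annihilator of $W$ as subspace, and the projection $(I-E)^*$. The preconditioned operator is then $(I-E)^*\widetilde S(I-E)\widetilde S^{-1}$, where $\widetilde S$ is the operator of $s$ on $\widetilde W$. This is FETI-DP with the Dirichlet preconditioner. By (3.2), its averaging constant is at most $4\kappa\sec^2\phi$. All upper bounds below therefore hold for it as well.

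## 5. Convergence analysis

We treat the relaxed iteration first and GMRES second, and then show that the results are sharp. By (4.2), every polynomial $q$ satisfies
$$\|q(T)\|_s\le\kappa^{1/2}\sec\phi\,\|q(T)\|_b .\tag{5.1}$$

### 5.1 The relaxed iteration

**Theorem 5.1.** Let Assumption 1 hold with $\phi\le\pi/4$, and let $0<\theta\le1/(4\kappa^2)$. Then the iterates (2.5) satisfy
$$\|\lambda^k-\lambda\|_s\le2e\,\kappa^{1/2}(k+1)(1-\theta/2)^{k/2}\,\|\lambda^0-\lambda\|_s .$$

*Proof.* On $\mathcal K$ we have $\operatorname{Re}z\ge1/2$ and $|z|^2\le2\kappa^2$. Hence
$$|1-\theta z|^2\le1-\theta+2\theta^2\kappa^2\le1-\theta/2=:R^2 .$$
By (4.1), $G=I-\theta T$ satisfies $\|(\zeta-G)^{-1}\|_b\le\sec\phi/(|\zeta|-R)$ for $|\zeta|>R$. Cauchy's formula on the circle $|\zeta|=R(1+1/k)$ gives $\|G^k\|_b\le e\sec\phi\,(k+1)R^k$. Now use (5.1) and $\sec^2\phi\le2$. ∎

### 5.2 GMRES

For $\phi>\pi/4$ the set $\mathcal K$ can reach into the left half-plane, but it always leaves a gap around the negative real axis. The width of this gap determines the exponent
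$$\gamma=\gamma(\phi)=\frac{\pi}{2\pi-4\phi}.$$

We use the following fact [18], [9, Chapter I, §6]. If a compact set is bounded by a Jordan curve of total rotation $\mathsf V$, then its Faber polynomials $F_k$, $k\ge1$, satisfy $|F_k|\le\mathsf V/\pi$ on the set.

**Lemma 5.2.** Let $M\ge1$, and let a bounded operator $T$ satisfy $\|(T-z)^{-1}\|\le C_0/\operatorname{dist}(z,\mathcal K(\phi,M))$ for all $z\notin\mathcal K(\phi,M)$. For every $k$ there is a polynomial $q_k$ of degree at most $k$ with $q_k(0)=1$ and
$$\|q_k(T)\|\le CC_0M(1+\log M)^2\exp(-ckM^{-\gamma}),$$
where $C,c>0$ depend only on $\phi$.

*Proof.* Define $L>0$ and $\psi$ by
$$\cosh2L=2M+3,\qquad\psi=\phi+\frac{\pi/2-\phi}{2+2L},$$
and let $\mathcal R=\{z\in\mathcal H_\psi:|z|+|z-1|\le\cosh2L\}$. The functions $|z|\pm|z-1|$ have Lipschitz constant $2$. So $\mathcal K(\phi,M)$ lies inside $\mathcal R$, at distance at least
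$$\tfrac12(\cos2\phi-\cos2\psi)\ge c(1+L)^{-2}$$
from $\partial\mathcal R$. The curve $\partial\mathcal R$ has length at most $CM$. Cauchy's formula gives
$$\|q(T)\|\le CC_0M(1+L)^2\max_{\mathcal R}|q| .\tag{5.2}$$

**Bound on the Green function.** Let $g$ be the Green function of $\mathbb C\setminus\mathcal R$ with pole at infinity. By (3.3), the function $g(\cosh^2(\xi+i\eta))$ is harmonic and nonnegative in the rectangle
$$|\xi|<L+1,\qquad\psi<\eta<\pi-\psi .$$
The set $\mathcal R$ lies in the ellipse $|\xi|\le L$, whose Green function is $2(|\xi|-L)$. Hence $g\ge2$ on the vertical sides of the rectangle. With $\nu=\pi/(\pi-2\psi)$, the maximum principle gives
$$g(\cosh^2(\xi+i\eta))\ge\frac{2\cosh(\nu\xi)\cos(\nu(\eta-\pi/2))}{\cosh(\nu(L+1))}.$$
The origin corresponds to $\xi=0$, $\eta=\pi/2$. Since $\nu=2\gamma(2+2L)/(1+2L)$, we have $\nu(L+1)\le2\gamma(L+2)$. Also $e^{2L}\le10M$. Therefore
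$$g(0)\ge2(10e^4M)^{-\gamma}.\tag{5.3}$$

**Choice of the polynomial.** The curve $\partial\mathcal R$ consists of an arc of a hyperbola, or a segment, and an arc of a confocal ellipse. They meet at two right angles. The total rotation is thus at most $4\pi$, and $|F_k|\le4$ on $\mathcal R$.

Let $\Phi$ be the exterior conformal map, so that $|\Phi|=e^g$. The function $F_k-\Phi^k$ is holomorphic outside $\mathcal R$, vanishes at infinity, and is bounded by $5$ on $\partial\mathcal R$. Hence $|F_k(0)|\ge e^{kg(0)}-5$. Take $q_k=F_k/F_k(0)$ if $e^{kg(0)}\ge10$, and $q_k=1$ otherwise. In both cases $|q_k|\le10e^{-kg(0)}$ on $\mathcal R$. Combine this with (5.2) and (5.3). ∎

**Theorem 5.3.** Under Assumption 1, the residuals $r^k=B(f_\Gamma-S\lambda^k)$ of GMRES in the norm $\|\cdot\|_s$ satisfy
$$\|r^k\|_s\le C\kappa^2\exp(-ck\kappa^{-\gamma})\,\|r^0\|_s ,$$
with $C,c>0$ depending only on $\phi$. In particular, $C\kappa^\gamma\log(2\kappa/\varepsilon)$ iterations reduce the residual by a factor $\varepsilon\in(0,1)$.

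*Proof.* GMRES gives $\|r^k\|_s\le\|q_k(T)\|_s\|r^0\|_s$. Apply Theorem 4.2, Lemma 5.2 with $M=\kappa\sec\phi$, and (5.1). ∎

**Remark 5.1.** The polynomials $q_k$ are real, because $\mathcal R$ is symmetric about the real axis. So the bound also holds for real problems solved in real arithmetic. If GMRES is run in another norm, such as the Euclidean one, the equivalence constant of the two norms enters the iteration count only inside the logarithm.

The same argument settles the case of additive Schwarz methods, overlapping or not.

**Corollary 5.4.** Let $a$ be $\phi$-sectorial on a Hilbert space $X=X_0+\dots+X_J$ with closed subspaces $X_j$. Let $B$ be the additive Schwarz preconditioner with exact solves for $a$ on each $X_j$. Suppose that the additive Schwarz operator for the Hermitian part of $a$ has spectrum in $[c_1,c_2]$, $c_1>0$, and put $\kappa_0=c_2/c_1$. Then, for every $\psi\in(\phi,\pi/2)$, preconditioned GMRES in the norm $\|\cdot\|_a$ reduces the residual by at least the factor
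$$C\kappa_0^2\exp(-ck\kappa_0^{-\gamma(\psi)}),$$
with $C,c>0$ depending only on $\phi$ and $\psi$.

*Proof.* Apply (3.2) on each $X_j$ and sum. This shows that $B$ defines a $\phi$-sectorial form on $X'$, whose real part lies between $c_1\cos^2\phi\,\|r\|_{a,*}^2$ and $c_2\|r\|_{a,*}^2$. By (3.2) again, the form $b$ of $B^{-1}$ is $\phi$-sectorial, and
$$c_2^{-1}\cos^2\phi\,\|x\|_a^2\le\|x\|_b^2\le c_1^{-1}\sec^2\phi\,\|x\|_a^2 .$$
Every quotient $z=a[x]/b[x]$ thus satisfies $|\arg z|\le2\phi$ and $c_1\cos^3\phi\le|z|\le c_2\sec^3\phi$.

Concavity of the square root gives $F(z)\ge\cos(\arg z)-1/(2|z|)$. Hence $tz\in\mathcal K(\psi,C\kappa_0)$ for $t^{-1}=2c_1\cos^3\phi\,(\cos2\phi-\cos2\psi)$. Apply Lemmas 4.1 and 5.2 to $t$ times the preconditioned operator, and change the norm as in (5.1). ∎

### 5.3 Sharpness

**Proposition 5.5.** For every $\phi\in[0,\pi/2)$ and $\kappa\ge2$ there are $\widetilde W$, a $\phi$-sectorial form $s$, and a Neumann–Neumann averaging $E$ with constant $\kappa$ such that:

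1. The spectrum of $T$ is $\mathcal R_0=\{z\in\mathcal H_\phi:|z|+|z-1|\le2\kappa-1\}$.
2. Every polynomial $q$ of degree at most $k$ with $q(0)=1$ satisfies $\|q(T)\|_s\ge\exp(-8k\kappa^{-\gamma})$.
3. If $\phi=\pi/4$, the relaxed iteration diverges for $\theta>(\kappa-1/2)^{-2}$.

*Proof.* Let $\cosh^2L=\kappa$, and let $(\zeta_j)$ be dense in the rectangle $|\operatorname{Re}\zeta|\le L$, $|\operatorname{Im}\zeta|\le\phi$. On $\widetilde W=\ell^2\times\ell^2$ put
$$s[w]=\sum_j\big(e^{\zeta_j}|w_{1j}|^2+e^{-\zeta_j}|w_{2j}|^2\big),$$
and let $E$ be the arithmetic mean of the two components. Then $\|E\|_s^2=\sup_j\cosh^2(\operatorname{Re}\zeta_j)=\kappa$ and $T=\operatorname{diag}(\cosh^2\zeta_j)$. By (3.3), this proves the first claim.

Let $g_0$ be the Green function of the complement of $\mathcal R_0$. Since $\mathcal R_0\supset[1,\kappa]$, comparison with the Green function of this segment gives $g_0\le3$ for $|z|\le\kappa$. So $g_0(\cosh^2(\xi+i\eta))$ is harmonic for $|\xi|<L$, $\phi<\eta<\pi-\phi$, vanishes on the horizontal sides, and is at most $3$ on the vertical sides. By comparison with a half-strip, each vertical side has harmonic measure at most $(4/\pi)e^{-2\gamma L}$ at the center. Hence $g_0(0)\le8\kappa^{-\gamma}$. The Bernstein–Walsh inequality $|q(0)|\le e^{kg_0(0)}\max_{\mathcal R_0}|q|$, see [24], proves the second claim.

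For $\phi=\pi/4$, the set $\mathcal R_0$ contains a point with real part $1/2$ and modulus $\kappa-1/2$. This proves the third claim. ∎

The operator in this example is diagonal. By [12], applied to its finite sections, the lower bound also holds for the worst-case GMRES residual. The next example shows that the threshold $\pi/4$ is sharp for a partial differential equation.

**Proposition 5.6.** For every $\phi\in(\pi/4,\pi/2)$ there is a $\phi$-sectorial problem (2.1) with real, piecewise constant $A$ for which the Dirichlet–Neumann iteration diverges for every real $\theta\ne0$. Moreover, $0$ lies in the field of values of $T$ for every inner product.

*Proof.* Split the annulus $e^{-1}<|x|<e$ along the unit circle into an inner part $\Omega_1$ and an outer part $\Omega_2$. Let $J$ be the rotation by $\pi/2$ and $t=\tan\phi$. Take $A=\rho(I+tJ)$ in $\Omega_1$ and $A=I+tJ$ in $\Omega_2$, where $\rho|\cos2\phi|>1$.

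The subdomain solutions are harmonic, and $\int_{\Omega_j}J\nabla u\cdot\nabla\bar u=\oint_{\partial\Omega_j}u\,d\bar u$. Therefore $e^{in\vartheta}$ is an eigenfunction of $T$, with eigenvalue
$$z_0=1+\rho,\qquad z_n=1+\rho\,\frac{\coth n-it}{\coth n+it}\quad(n\ne0).$$
As $n\to\infty$, $\operatorname{Re}z_n\to1+\rho\cos2\phi<0$. Thus $|1-\theta z_n|>1$ for $\theta>0$ and large $n$, while $|1-\theta z_0|>1$ for $\theta<0$. Finally, $z_{-n}=\bar z_n$, so $0$ lies in the convex hull of $z_0,z_n,z_{-n}$. ∎

Consequently, Theorem 5.3 cannot be obtained from the bound of [6] in any inner product.

## 6. Application to the model problems

Throughout this section, $\kappa_*\ge1$ is the constant of Lemma 3.3 and $C_a\ge1$.

### 6.1 Elliptic problems

**Theorem 6.1.** Suppose that, for some $\tau\ge0$, with $\tau>0$ in setting (A),
$$\operatorname{Re}a_i[v]\ge\rho_i\|v\|_{i,\tau}^2,\qquad|a_i(u,v)|\le C_a\rho_i\|u\|_{i,\tau}\|v\|_{i,\tau}.$$
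Then GMRES reduces the residual by $\varepsilon$ in at most $C\kappa_*^\gamma\log(2\kappa_*/\varepsilon)$ iterations, where $C$ and $\gamma$ depend only on $C_a$.

*Proof.* Assumption 1 holds with $\cos\phi=1/C_a$. Lemmas 3.2 and 3.3 give $\kappa\le C_a^3\kappa_*$. Apply Theorem 5.3. ∎

This covers (2.1) with an arbitrary uniformly elliptic nonsymmetric matrix. It also covers coercive convection–diffusion–reaction problems with the convection term in skew-symmetric form. There is no restriction on $H$.

### 6.2 Waveform relaxation for parabolic problems

Consider (2.2) with measurable coefficients that satisfy, on $\Omega_i$,
$$\rho_i\le c_p\le C_a\rho_i,\qquad\operatorname{Re}(A\xi\cdot\bar\xi)\ge\rho_i|\xi|^2,\qquad|A|\le C_a\rho_i .$$
Time is either continuous or discretized by the backward Euler method with $\Delta t\le t_f$.

Extend $A$ to all times with the same bounds, extend $f$ by zero, and multiply the unknown by $e^{-\sigma t}$ with $\sigma=1/t_f$. The time derivative becomes the Fourier multiplier
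$$m(\omega)=\sigma+i\omega\qquad\text{or}\qquad m(\omega)=\frac{1-e^{-(\sigma+i\omega)\Delta t}}{\Delta t},\quad|\omega|\le\frac{\pi}{\Delta t},$$
respectively. In both cases $\operatorname{Re}m\ge\sigma/2$. Let $\hat v$ be the unitary Fourier transform in time. The spaces of Section 2.2 are replaced by the functions of time with values in them for which
$$|||v|||^2=\sum_i\rho_i\int\|\hat v(\omega)\|_{i,|m(\omega)|}^2\,d\omega<\infty .$$
The subdomain forms are
$$a_i(u,v)=\int m\,(c_p\hat u,\hat v)_{\Omega_i}\,d\omega+\int(A\nabla u,\nabla v)_{\Omega_i}\,dt,$$
where the time integral is a sum in the discrete case.

Each step of (2.5) consists of parabolic solves, which are causal. So the iterates restrict on $(0,t_f)$ to the usual waveform relaxation iterates. The weight $e^{-\sigma t}$ lies between $1/e$ and $1$ there. Let $u^k$ be the solution of the subdomain Dirichlet problems with interface data $\lambda^k$. In setting (A), take $\tau_0=\sigma/2$ in Lemma 3.3.

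**Theorem 6.2.** The following statements hold with constants $C,c>0$ and $\gamma$ that depend only on $C_a$.

1. Let $A$ be real, symmetric, and independent of time. For $0<\theta\le c\kappa_*^{-2}$, the waveform relaxation (2.5) satisfies
$$|||u^k-u|||\le C\kappa_*^{1/2}(k+1)(1-\theta/2)^{k/2}\,|||u^0-u||| .$$
GMRES reduces the residual by $\varepsilon$ in at most $C\kappa_*\log(2\kappa_*/\varepsilon)$ iterations.
2. For arbitrary $A(x,t)$, GMRES needs at most $C\kappa_*^\gamma\log(2\kappa_*/\varepsilon)$ iterations.

*Proof.* Let $\varsigma(\omega)=1$ if $\operatorname{Im}m(\omega)\ge0$, and $\varsigma(\omega)=-1$ otherwise. For $0<\beta\le\pi/4$, let $U$ be the multiplier $e^{i\beta\varsigma}$. It is an isometry for $|||\cdot|||$ and acts only in time, so Lemma 2.1 applies. Put $a^U(u,v)=a(u,Uv)$. Then $|a^U(u,v)|\le C_a|||u|||\,|||v|||$, and
$$\operatorname{Re}(me^{-i\beta\varsigma})=\cos\beta\operatorname{Re}m+\sin\beta\,|\operatorname{Im}m|\ge\sin\beta\,|m| .\tag{6.1}$$

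**Sector in case 1.** Take $\beta=\pi/4$. By Plancherel's theorem,
$$a^U[v]=\sum_i\int e^{-i\pi\varsigma/4}\Big(m\|c_p^{1/2}\hat v\|_{\Omega_i}^2+\|A^{1/2}\nabla\hat v\|_{\Omega_i}^2\Big)d\omega .$$
The expression in parentheses lies in the closed first quadrant if $\varsigma=1$, and in the closed fourth quadrant if $\varsigma=-1$. So the integrand, and hence the integral, lies in the sector $|\arg z|\le\pi/4$. By (6.1), $\operatorname{Re}a^U[v]\ge|||v|||^2/\sqrt2$. Thus Assumption 1 holds with $\phi=\pi/4$.

**Sector in case 2.** Take $\tan\beta=1/(2C_a)$. We have $U=\cos\beta\,I+\sin\beta\,\mathcal J$, where the multiplier $\mathcal J=i\varsigma$ is an isometry of $L^2$. Therefore
$$\operatorname{Re}\int(A\nabla v,\nabla Uv)_{\Omega_i}dt\ge(\cos\beta-C_a\sin\beta)\,\rho_i\int\|\nabla v\|_{\Omega_i}^2dt .$$
Since $\cos\beta-C_a\sin\beta\ge\sin\beta$, (6.1) gives $\operatorname{Re}a^U[v]\ge\sin\beta\,|||v|||^2$. Thus Assumption 1 holds with $\cos\phi=\sin\beta/C_a$.

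**Bound on $\kappa$.** Minimizing at each frequency shows that the squared trace norm induced by $|||\cdot|||$ is $\int|\hat w(\omega)|_{|m(\omega)|}^2\,d\omega$. Since $|m|\ge\sigma/2$, Lemmas 3.3 and 3.2 give $\kappa\le C\kappa_*$ in both cases.

Finally, $u^k-u=u^*(\lambda^k-\lambda)$, so $|||u^k-u|||\simeq\|\lambda^k-\lambda\|_s$. The claims follow from Theorems 5.1 and 5.3, with $\gamma(\pi/4)=1$. ∎

In setting (A), part 1 answers the second question of the introduction. In setting (B), $\kappa_*=C(1+\log(H/h))^2$, so all bounds are independent of $N$, the $\rho_i$, $\Delta t$, and $t_f$.

### 6.3 The Biot system

Discretize (2.3) in setting (B), with $\rho_i=1$, piecewise linear $u$ and $p$, and the backward Euler method. The interface variable is the displacement–pressure pair over the whole time window, and $E$ averages the two fields separately. The coefficients are independent of time, $\alpha$ and $c_0>0$ are constants, and $\mathbb C$ and $K$ are symmetric, with
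$$k_0I\le K\le C_ak_0I,\qquad\mathbb Ce:e\ge K_{\rm dr}(\operatorname{tr}e)^2,\qquad\tan\phi_0:=\frac{\alpha}{\sqrt{c_0K_{\rm dr}}}.$$
Choose mortar constraints for $u$ that make the elasticity form definite on the weakly continuous space. Let $\kappa_{\rm el}$ be the averaging constant for elasticity. Choices with $\kappa_{\rm el}\le C(1+\log(H/h))^2$ are given in [30].

**Theorem 6.3.** Put $\bar\kappa=\max\{\kappa_{\rm el},\kappa_*\}$. GMRES reduces the residual by $\varepsilon$ in at most $C\bar\kappa^{\,\pi/(\pi-2\phi_0)}\log(2\bar\kappa/\varepsilon)$ iterations, where $C$ depends only on $\phi_0$ and $C_a$. In particular, the bound is independent of $k_0$, $\Delta t$, and $t_f$.

*Proof.* As in [15], differentiate the momentum equation in time, that is, multiply it by $m$. Then divide the whole system by $m$. Lemma 2.1 allows both steps, because $m$ and $1/m$ are bounded. At each frequency, the value of the resulting form on $(\hat u,\hat p)$ is
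$$X+2i\alpha\operatorname{Im}(\operatorname{div}\hat u,\hat p)+Y/m,$$
where
$$X=(\mathbb C\epsilon(\hat u),\epsilon(\hat u))+c_0\|\hat p\|^2,\qquad Y=\|K^{1/2}\nabla\hat p\|^2,$$
and derivatives are taken on each subdomain. The middle term has modulus at most $X\tan\phi_0$. So the sum of the first two terms has argument in $[-\phi_0,\phi_0]$. The argument of $Y/m$ lies between $0$ and $-\varsigma\pi/2$.

Multiply the form by $e^{i\varsigma(\pi/4-\phi_0/2)}$, again using Lemma 2.1. Both contributions then lie in the sector of half-angle $\phi=\pi/4+\phi_0/2$. The real part lies between $\cos\phi\,(X+Y/|m|)$ and $\sec\phi_0\,(X+Y/|m|)$.

The quantity $X+Y/|m|$ is the sum of the elastic energy and a term equivalent to $(k_0/|m|)\sum_i\|\hat p\|_{i,\tau}^2$, with $\tau=c_0|m|/k_0$. Lemmas 3.2 and 3.3 give $\kappa\le C\bar\kappa$. Theorem 5.3 applies with $\gamma(\phi)=\pi/(\pi-2\phi_0)$. ∎

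## 7. Conclusions

We showed that positive definiteness on the weakly continuous space suffices for the convergence of GMRES with the standard substructuring preconditioners. The rate depends only on the sector angle and on the averaging constant of the symmetric theory, and the exponent is optimal in terms of these two quantities. The relaxed iteration converges up to the angle $\pi/4$ and can diverge beyond it. Parabolic problems with symmetric, time-independent coefficients fall exactly on this threshold after an operator in time is applied. This gives convergence of the classical waveform relaxation methods without separation of variables.

The bounds deteriorate as $\phi\to\pi/2$. By Proposition 5.5, this cannot be avoided under Assumption 1 alone. We therefore do not claim robustness for dominant convection or for vanishing storativity, which would require further structure. Non-matching space-time grids, such as different time steps in different subdomains, are also not covered.
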